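\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
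\newcommand{\hY}{\widehat Y}
\newcommand{\II}{{\rm II}}
\newcommand{\rd}{{\rm d}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Proj}{Proj}

\title[Characterizing quotients of Hermitian symmetric spaces]{Characterizing quotients of Hermitian symmetric spaces by varieties of minimal rational tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be an irreducible compact Hermitian symmetric space of rank at least two. Consider unbendable rational curves whose variety of minimal rational tangents (VMRT) is a linear projection of the VMRT of $S$, with secant variety of the same dimension. We show that the germ of a general such curve is the quotient of a neighborhood of a line in $S$ by a Lie algebra of vector fields. The center of projection may meet the VMRT, the image may be singular and may vary in moduli, and the ambient manifold need not be compact. An algebraic variety carrying such curves is birational to a quotient of $S$ by an algebraic group. The theorem of Hwang and Li on symplectic Grassmannians is the case of a particular projection of the Veronese variety, and Mok's theorem is the case of the identity map. An example shows that the condition on secant varieties cannot be omitted.
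\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rational curve $C$ in a complex manifold $X$, with normalization $c:\BP^1\to X$, is {\em unbendable} if
$$c^*TX\cong \sO(2)\oplus\sO(1)^{\oplus p}\oplus\sO^{\oplus(\dim X-p-1)}$$
for some $p$. General minimal rational curves on uniruled projective manifolds are the basic examples. The tangent directions at $x$ to the deformations of $C$ through $x$ form a $p$-dimensional immersed submanifold $\sC_x\subset\BP T_xX$, the {\em variety of minimal rational tangents} (VMRT). In the algebraic setting the same name is given to its closure. The theory of Hwang and Mok (see \cite{HM99}) leads to the following problem.

\begin{question}\label{q.1}
Suppose that the VMRT at a general point is known. What are the possible germs of $X$ along a general curve of the family?
\end{question}

Two answers are the starting point of this paper. Part (1) below is due to Mok \cite{Mo}, and part (2) is the main theorem of Hwang and Li \cite[Theorem 1.5]{HL21}. A {\em presymplectic Grassmannian} is the variety of isotropic subspaces of a given dimension for a possibly degenerate skew form.

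\begin{theorem}\label{t.old}
Let $C$ be a general member of a family of minimal rational curves on a uniruled projective manifold $X$, and let $x\in X$ be general.
\begin{itemize}
\item[(1)] If $\sC_x$ is projectively equivalent to the VMRT of an irreducible Hermitian symmetric space $S$, then the germ of $C$ is that of a line in $S$.
\item[(2)] If $\sC_x$ is projectively equivalent to the VMRT $Z$ of a symplectic or odd-symplectic Grassmannian, then the germ of $C$ is that of a general line in a presymplectic Grassmannian.
\end{itemize}
\end{theorem}

Related results cover homogeneous spaces associated to long roots \cite{HH}, \cite{HN}, horospherical varieties \cite{HK}, and several further homogeneous VMRT's \cite{HL24}, \cite{Liu}. In all of these works the VMRT is a fixed, nonsingular, linearly normal variety.

We show that the two parts of Theorem \ref{t.old} are instances of one statement, which requires none of these three properties. Throughout, $S$ is an irreducible Hermitian symmetric space of compact type and rank at least two, $\fg$ is the Lie algebra of vector fields on $S$, and $Y\subset\BP W$ is its VMRT.

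\begin{definition}\label{d.admissible}
For a surjective linear map $\varrho:W\to T$, let $Y_\varrho\subset\BP T$ be the closure of the image of $Y$. We call $\varrho$ {\em admissible}, and $Y_\varrho$ an {\em admissible projection} of $Y$, if the secant varieties satisfy $\dim\Sec Y_\varrho=\dim\Sec Y$.
\end{definition}

The center $\BP\Ker\varrho$ is allowed to meet $\Sec Y$ and $Y$. Our main result is the following.

\begin{theorem}\label{t.germ}
Let $X$ be a complex manifold and let $\sK$ be a connected open subset of the space of unbendable rational curves on $X$. Assume that the VMRT at a general point is an open piece of an admissible projection of $Y$, which may depend on the point. Then for a general member $C$ of $\sK$ there are a line $\ell\subset S$, a connected neighborhood $O$ of $\ell$ and a submersion $f:O\to X$ such that
\begin{itemize}
\item[(1)] $f|_\ell$ is the normalization of $C$, and $f$ sends the lines close to $\ell$ to members of $\sK$;
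\item[(2)] for each $s\in\ell$, the map $\rd_sf$ sends the germ of the VMRT of $S$ at $[T_s\ell]$ biholomorphically onto the corresponding germ of $\sC_{f(s)}$;
\item[(3)] for each $s\in O$, evaluation at $s$ maps the Lie algebra $\fh:=\{\xi\in\fg,\ \rd f(\xi)=0\}$ isomorphically onto $\Ker\rd_sf$.
\end{itemize}
The line $\ell$ and the germ of $f$ along it are unique up to $\Aut(S)$. Conversely, every subalgebra $\fh\subset\fg$ such that $\fh\to T_sS$ is injective and $T_sS\to T_sS/\fh(s)$ is admissible at some $s\in S$ arises in this way.
\end{theorem}

In the algebraic case the quotient description holds globally, whatever the Picard number.

\begin{theorem}\label{t.global}
Let $X$ be a nonsingular quasi-projective variety and let $\sK$ be an irreducible component of the space of unbendable rational curves on $X$. Assume that the VMRT at a general point is an admissible projection of $Y$. Then $f$ extends to a dominant rational map $S\dashrightarrow X$, and
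$$\C(X)=\C(S)^H$$
for an algebraic subgroup $H\subset\Aut(S)$ with Lie algebra $\fh$. If $X$ is a Fano manifold of Picard number $1$, then
$$X\cong\Proj\bigoplus_{k\ge0}\Big(H^0(S,K_S^{-k})\otimes(\det\fh)^{-k}\Big)^H.$$
\end{theorem}

It is known that $Z$ is a projection of a second Veronese variety from the span of a smaller one (see \cite{IR}). This projection is admissible, and the Veronese variety is the VMRT of a Lagrangian Grassmannian. Computing $\fh$ in this case gives the following stronger form of Theorem \ref{t.old} (2).

\begin{theorem}\label{t.sp}
Let $\sK$ be a family of unbendable rational curves on a complex manifold $X$ as above, whose VMRT at a general point is projectively equivalent to an open piece of $Z$. Then a general member of $\sK$ is the image of a general line in a presymplectic Grassmannian under an unramified map defined near the line. If $X$ and $\sK$ are algebraic, with VMRT $Z$, then $X$ is birational to a finite quotient of that presymplectic Grassmannian.
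\end{theorem}

All biregular projections of $Y$ or of $Z$ are admissible projections. By the classification of Fu and Hwang \cite{FH12}, \cite{FH18}, Theorem \ref{t.germ} therefore answers Question \ref{q.1} for every irreducible, nonsingular, nondegenerate, nonlinear variety with nonzero prolongation, apart from linear sections of $\Gr(2,5)$ and of the spinor tenfold.

One would like to have Theorem \ref{t.germ} for all birational projections of $Y$. This is false, already when the secant variety loses one dimension.

\begin{theorem}\label{t.sharp}
There is a family of unbendable rational curves on a fourfold whose VMRT at a general point is an open piece of a birational projection of the Veronese surface to $\BP^3$, and for whose general member no map $f$ from a neighborhood of a line in $\LG(3,6)$ satisfies {\rm (1)} and {\rm (2)} of Theorem \ref{t.germ}.
\end{theorem}

This fourfold is not compact. We do not know how far admissibility can be weakened for minimal rational curves on projective manifolds.

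A projected VMRT may have no symmetry, so there is in general no useful $G$-structure on $TX$. We work instead with a larger vector bundle $\sW\to TX$ in which the projection is undone. There are two new steps. The first recovers $\sW$ from the third-order geometry of the VMRT, at every point of a general curve. The second lifts the Lie bracket of vector fields to $\sW$. Cartan's prolongation is then carried out on $\sW$. We use Mok's observation \cite{Mo} that the second fundamental form of the VMRT is constant along the curves. The obstructions to prolongation are removed by restricting them to rational curves, an idea from \cite{HM97} and \cite{HL21}. Theorem \ref{t.old} is not used.

Section \ref{s.proj} contains the projective geometry, and Section \ref{s.Cartan} constructs $\sW$ and a flat Cartan connection on it. Theorems \ref{t.germ} and \ref{t.global} are proved in Section \ref{s.proof}, and Theorems \ref{t.sp} and \ref{t.sharp} in Section \ref{s.examples}.

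\bigskip
\noindent{\bf Conventions}

\noindent 1. Everything is complex and holomorphic. $\BP V$ is the space of lines in $V$. A general point is one outside a proper analytic subset. In Theorem \ref{t.germ}, the hypothesis concerns the germ of the VMRT at a general point of the universal family.

\noindent 2. If a compact submanifold is nowhere tangent to a foliation, the local leaf spaces glue along it. Thus a thin neighborhood has a submersion onto a manifold, with contractible fibers equal to the leaves, which embeds the submanifold. We call the target the {\em leaf space along} the submanifold.

\section{Geometry of admissible projections}\label{s.proj}

\subsection{Basic properties of $Y\subset\BP W$}

\begin{notation}\label{n.S}
Write $S=G/P$, where $G$ is the identity component of $\Aut(S)$,
$$\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1,\qquad P=G_0\ltimes\exp\fg_1,\qquad W=\fg_{-1}.$$
Then $Y$ is the closed $G_0$-orbit in $\BP W$. Put $p=\dim Y$ and let $\hY\subset W\setminus\{0\}$ be the cone over $Y$. For $v\in\hY$, let $T_v\subset W$ be the tangent space of $\hY$ and let $\II_v:\Sym^2(T_v/\C v)\to W/T_v$ be its second fundamental form. For $j=0,1$ define
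$$\partial:\Hom(W,\fg_j)\to\Hom(\wedge^2W,\fg_{j-1}),\qquad \partial\Gamma(a,b)=[\Gamma(a),b]-[\Gamma(b),a].$$
\end{notation}

We use the following known facts. See \cite[Section 5]{Ya} for (S1), and \cite{HM99}, \cite{LM} for (S2) and (S3).

\begin{itemize}
\item[(S1)] $G_0$ is reductive and is the identity component of the linear group $\Aut(\hY)\subset\GL(W)$. The kernel of $\partial$ is $\fg_1$ for $j=0$, and is zero for $j=1$.
\item[(S2)] $S$ has Picard number $1$ and its lines are unbendable, of anticanonical degree $p+2$. It contains $W$ as a Zariski open subset on which the VMRT is constant. The affine lines in $W$ with direction in $Y$ close up to lines of $S$.
\item[(S3)] There is a decomposition $W=\C\oplus F\oplus N$ such that $Y$ is the closure of $\{[1,u,q(u,u)],\ u\in F\}$ for a surjective map $q:\Sym^2F\to N$. The cases are as follows.
\end{itemize}
\begin{center}\small
\begin{tabular}{l|l|l}
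$S$ & $F$ & $q(u,u)$\\ \hline
Lagrangian Grassmannian & $\C^p$ & $u^2\in\Sym^2F$\\
Grassmannian & $F_1\oplus F_2$ & $u_1\otimes u_2$\\
quadric & $\C^p,\ p\ge3$ & a nondegenerate form\\
spinor variety & $\C^2\otimes\C^k,\ k\ge3$ & the $2\times2$ minors\\
type $E_6$ & $\wedge^2\C^5$ & $u\wedge u$\\
type $E_7$ & half-spin module of ${\rm Spin}_{10}$ & the equivariant map to $\C^{10}$
\end{tabular}
\end{center}
\begin{itemize}
\item[(S4)] The Gaussian map $\wedge^2W^*\to H^0(Y,\Omega_Y(2))$, given by restriction to the bivectors $v\wedge t$ with $v\in\hY$ and $t\in T_v$, is bijective. It is surjective by \cite{Ku}, and injective because $q$ is surjective (\cite[Section 1.3]{HM99}; see also \cite[Theorem A]{Liu}).
\item[(S5)] A biholomorphism between connected open subsets of $S$ which preserves the VMRT's extends to an automorphism of $S$ (\cite[Theorem 1.2]{HM01}).
\end{itemize}

\begin{definition}
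Let $\beta$ be a vector-valued symmetric bilinear map on $F$. A vector $t\in F$ is {\em regular} for $\beta$ if the rank of $\beta(t,\cdot)$ is maximal. Let $R(\beta)\subset\Sym^2F$ be the span of the products $tt'$ with $t$ regular and $\beta(t,t')=0$. By continuity, any dense set of regular vectors gives the same span.
\end{definition}

\begin{lemma}\label{l.span}
$R(q)=\Ker q$.
\end{lemma}

\begin{proof}
$R(q)$ is a submodule of $\Ker q$ for the group of linear symmetries of $q$. In the first row of the table, $\Ker q=0$. In the second row, $\Ker q=\Sym^2F_1\oplus\Sym^2F_2$ is the sum of two non-isomorphic irreducible modules, and $R(q)$ contains $(u_1+u_2)(u_1-u_2)$. In the other rows $\Ker q$ is irreducible, so it suffices that $q(t,\cdot)$ is not injective. For spinor varieties it kills $\mathfrak{sl}_2\cdot t$, and in the remaining cases $\dim F>\dim N$.
\end{proof}

\subsection{Good points of a projection}

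\begin{definition}
For $v\in\hY$ and $t\in T_v/\C v$, let $\Theta_{v,t}\subset W$ be the preimage of ${\rm Im}\,\II_v(t,\cdot)\subset W/T_v$. A linear map $\varrho:W\to T$ is {\em good} at $v$ if it is injective on $\Theta_{v,t}$ for some, hence for a general, vector $t$ regular for $\II_v$.
\end{definition}

\begin{lemma}\label{l.good}
A surjective map $\varrho:W\to T$ is admissible if and only if it is good at some point. In this case the good points form a Zariski open subset of $Y$ whose complement has codimension at least $2$.
\end{lemma}

\begin{proof}
For general $t\in F$, the closure $\gamma$ of $\{[1,\lambda t,\lambda^2q(t,t)],\ \lambda\in\C\}$ is a conic. So two general points of $Y$ lie on a conic, and $\Sec Y$ is the union of the tangent spaces of $Y$. The tangent space of $\bigcup_vT_v$ at a general point $t\in T_v$ is $\Theta_{v,t}$. Since $\Sec Y_\varrho$ is the closure of the image of $\Sec Y$, the first assertion follows. Goodness is a Zariski open condition.

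The translations $u\mapsto u+\lambda t$ extend to linear automorphisms of $\hY$. They preserve $\Theta=\C\oplus F\oplus q(t,F)$ and act transitively on $\gamma$ minus one point $\gamma_\infty$. For general $g\in G_0$ the map $\varrho$ is injective on $g\Theta$, so it is good on $g(\gamma\setminus\gamma_\infty)$. A given prime divisor of $Y$ misses $g\gamma_\infty$. It meets $g\gamma$, because either $Y$ has Picard number $1$, or $Y$ is a product of two projective spaces and $\gamma$ has bidegree $(1,1)$. Hence every prime divisor contains a good point.
\end{proof}

\begin{definition}
Let $\Xi\subset\Hom(\wedge^2W,W)$ be the $G_0$-submodule of those $\sigma$ such that for each $v\in\hY$ there is $n\in T_v/\C v$ with
\begin{equation}\label{e.Xi}
\sigma(v,t)\equiv\II_v(n,t)\mod T_v\qquad\text{for all }t\in T_v.
\end{equation}
For $A\in\fg_0$ we have $Av\in T_v$ and $At\equiv\II_v(Av,t)$. Hence $\partial\Hom(W,\fg_0)\subset\Xi$.
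\end{definition}

\begin{lemma}\label{l.lift}
Let $\varrho:W\to T$ be admissible and let $\eta\in\Hom(\wedge^2W,T)$. Assume that for each $v$ in a nonempty open subset of $\hY$ there is $n\in T_v/\C v$ with
\begin{equation}\label{e.eta}
\eta(v,t)\equiv\varrho\,\II_v(n,t)\mod\varrho(T_v)\qquad\text{for all }t\in T_v.
\end{equation}
Then $\eta=\varrho\circ\sigma$ for a unique $\sigma\in\Xi$. In particular $\sigma\mapsto\varrho\circ\sigma$ is injective on $\Xi$.
\end{lemma}

\begin{proof}
Let $v$ be a good point, so that $\varrho$ is injective on $T_v$. If $\varrho\,\II_v(n,\cdot)\equiv0$, then $\II_v(n,t)=0$ for general $t$, and $n=0$ by the table. Thus $n\mapsto\varrho\,\II_v(n,\cdot)$ is an injective map of vector bundles over the set of good points. By the identity theorem, (\ref{e.eta}) has a solution $n$ at every good point. It is unique and holomorphic in $v$.

At a good point there is now a unique $\sigma(v,t)\in W$ which satisfies (\ref{e.Xi}) and $\varrho\,\sigma(v,t)=\eta(v,t)$. This defines a section of $\Omega_Y(2)\otimes W$ over the good points, and it extends to $Y$ by Lemma \ref{l.good}. By (S4) it comes from a unique $\sigma\in\Hom(\wedge^2W,W)$, and $\varrho\circ\sigma=\eta$. Solvability of (\ref{e.Xi}) is a closed condition on $v$, so $\sigma\in\Xi$. Every step was forced, which gives uniqueness.
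\end{proof}

\subsection{A rigidity property of admissible projections}

\begin{definition}
Let $\varphi:(\C^p,z)\to T\setminus\{0\}$ be a germ inducing an immersion into $\BP T$. A {\em lifting} of $\varphi$ is a factorization $\varphi=\varrho\circ\psi$, where $\psi:(\C^p,z)\to\hY$ is a germ and $\varrho:W\to T$ is surjective and good at $\psi(z)$. We say that a second fundamental form is {\em of type $Y$} if it is isomorphic to that of a germ which has a lifting.
\end{definition}

The forms of type $Y$ make up a constructible set. Such a form is isomorphic to $\nu\circ q$, where $\nu$ is a surjective linear map which is injective on $q(t,F)$ for general $t$. Its regular vectors $t$ are regular for $q$, and $\nu q(t,\cdot)$ and $q(t,\cdot)$ have the same kernel. Lemma \ref{l.span} gives
\begin{equation}\label{e.R}
R(\nu\circ q)=\Ker q.
\end{equation}

\begin{proposition}\label{p.rigid}
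Let $B$ and $D\subset\C^p$ be polydiscs. Let $\varphi:B\times D\to T\setminus\{0\}$ be a holomorphic family of maps $\varphi_x$, $x\in B$, inducing immersions $D\to\BP T$. Assume that the second fundamental form is of type $Y$ at every point of $B\times D$, and that the germ of $\varphi_x$ at $z$ has a lifting for a dense set of points $(x,z)$.
\begin{itemize}
\item[(1)] Near every point of $B\times D$ there are liftings $\varphi_x=\varrho_x\circ\psi_x$ depending holomorphically on $x$.
\item[(2)] Any two liftings of one of these germs are related by $\psi'=g\psi$ and $\varrho'=\varrho g^{-1}$ for a unique $g\in\Aut(\hY)$. For holomorphic families of liftings, $g$ is holomorphic in the parameters.
\end{itemize}
\end{proposition}

\begin{proof}
We work near a point $(0,0)$ and shrink $B\times D$ when necessary.

{\em Step 1: a linear differential system.} Let $J$ be the space of differential operators on $D$ of order at most $2$ with constant coefficients. For $t\in\C^p$, let $J_t\subset J$ be spanned by the operators of order at most $1$ and the operators $\partial_t\partial_{t'}$, $t'\in\C^p$. At a point of $B\times D$ with second fundamental form $\II$, put
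$$\sR:=\sum_{t\text{ regular for }\II}\{L\in J_t,\ L\varphi=0\text{ at this point}\}\ \subset J.$$
Since $\varphi_x$ induces an immersion, the second-order symbol maps $\sR$ isomorphically onto $R(\II)$. By (\ref{e.R}) its dimension is constant. The maximal rank of $\II(t,\cdot)$ is also constant, so a regular vector stays regular nearby and each summand varies holomorphically. Thus $\sR$ is a holomorphic subbundle of $J$. Its annihilator $\sR^\perp$, in the bundle of $2$-jets of functions on $D$, has rank $\dim W$.

Suppose that a germ has a lifting $\varphi=\varrho\psi$, and let $t$ be regular. Then $J_t\psi$ is the space $\Theta$ attached to $\psi(z)$ and $\partial_t\psi(z)$, and $\varrho$ is injective on it. Therefore $\sR$ kills $\psi$. Since $J\psi=W$, the $2$-jets of the components of $\psi$ form a basis of $\sR^\perp$. Moreover
\begin{equation}\label{e.third}
\partial_t^3\psi\in J_t\psi.
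\end{equation}
Indeed, by homogeneity we may write $\psi=\lambda\cdot(1,u,q(u,u))$ with $u(z)=0$, and then the $N$-component of $\partial_t^3\psi(z)$ lies in $q(\partial_tu,F)$. (This is the vanishing of the refined third fundamental form of \cite{La}.)

Choose vectors $t_i$, regular on $B\times D$, whose cubes form a basis of $\Sym^3\C^p$. By (\ref{e.third}) and density, $\partial_{t_i}^3\varphi$ lies in the vector bundle $J_{t_i}\varphi$ everywhere. So $\partial_{t_i}^3\varphi=L_i\varphi$ for holomorphic maps $L_i:B\times D\to J_{t_i}$. Consider the system
\begin{equation}\label{e.system}
\sR\chi=0,\qquad\partial_{t_i}^3\chi=L_i\chi\quad\text{for all }i
\end{equation}
for a function $\chi$ on $D$, with parameter $x$. The third-order equations define a holomorphic connection along $D$ on the bundle of $2$-jets. The solutions of (\ref{e.system}) correspond to the parallel sections of $\sR^\perp$.

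The components of any lifting $\psi$ solve (\ref{e.system}), because $(\partial_{t_i}^3-L_i)\psi$ lies in $J_{t_i}\psi$ and is killed by $\varrho$. They form a basis of the solutions. Hence two liftings differ by a unique linear automorphism $g$ of $W$, which can be read off from their $2$-jets. It sends an open piece of $\hY$ into $\hY$, so $g\in\Aut(\hY)$. This proves (2).

It also follows that, at a dense set of points and hence everywhere, the connection preserves $\sR^\perp$ and is flat on it. A basis of solutions gives a holomorphic map $\psi:B\times D\to W$. The components of $\varphi$ are solutions, so $\varphi_x=\varrho_x\psi_x$ with $\varrho_x$ holomorphic in $x$. The second fundamental form of $\psi_x$ is the quotient by $R(\II)$, which is isomorphic to $q$ by (\ref{e.R}).

{\em Step 2: identification with $Y$.} After a linear change of coordinates, holomorphic in $x$, the germ of $\BP\psi_x(D)$ at $z=0$ is the graph of a map
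$$F\to N,\qquad u\mapsto q(u,u)+\text{terms of order}\ge3.$$
Let ${\bf U}\subset\GL(W)$ be the unipotent group which preserves the flag $\C\subset\C\oplus F\subset W$ and acts trivially on its graded pieces. It acts algebraically on the affine space of $k$-jets of such graphs. Take $k$ so large that the stabilizer of the $k$-jet of $Y$ is the stabilizer of $Y$.

For a dense set of $x$, our germ is a germ of $gY$ for some $g\in\GL(W)$. As $Y$ is homogeneous, we may assume that $g$ preserves the flag. Write $g=g'g''$ with $g'\in{\bf U}$ and $g''$ block diagonal. Then $g''Y$ is the graph of a quadratic map and has the same $2$-jet as $Y$, so $g''Y=Y$. Thus for these $x$ the germ lies in the ${\bf U}$-orbit of the germ of $Y$.

Orbits of a unipotent group on an affine variety are closed \cite{Ro}. So for every $x$ the $k$-jet lies in the orbit of the $k$-jet of $Y$. Applying a holomorphic map $B\to{\bf U}$, we make these two jets equal for all $x$. By the choice of $k$, we then have $\psi_x(D)\subset\hY$ for a dense set of $x$, hence for all $x$.

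Finally, $\II$ is surjective and $\II(t,\cdot)$ has the same maximal rank as $q(t,\cdot)$. So $\varrho_x$ is surjective and good along $\psi_x(D)$.
\end{proof}

\section{A construction of Cartan connections}\label{s.Cartan}

In this section $X$ and $\sK$ satisfy the hypothesis of Theorem \ref{t.germ}.

\subsection{The vector bundle $\sW$}

Let $\rho:\sU\to\sK$ and $\mu:\sU\to X$ be the universal family, with relative tangent bundles $T^\rho$ and $T^\mu$. The following facts are standard; see \cite{HM99} and \cite[Proposition 2.2]{Mo}. The map $\mu$ is a submersion, and $\rd\mu:T^\rho\to\mu^*TX$ defines an immersion $\sU\to\BP TX$ which parametrizes the VMRT's. On a fiber $c:\BP^1\to X$ of $\rho$ we have $T^\mu\cong\sO(-1)^{\oplus p}$, and the affine tangent spaces of the VMRT's form the subbundle $T^+=\sO(2)\oplus\sO(1)^{\oplus p}$ of $c^*TX$. The second fundamental forms give a homomorphism
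\begin{equation}\label{e.II}
\II:\Sym^2T^\mu\otimes T^\rho\to c^*TX/T^+
\end{equation}
between trivial bundles on $\BP^1$, so $\II$ is constant along the curve.

The germ of the VMRT has a lifting at a dense set of points of $\sU$. Since being of type $Y$ is a constructible condition, $\II$ is of type $Y$ along all curves outside a proper analytic subset of $\sK$. Fix such a curve $C$. Let $M$ be the leaf space of the fibers of $\mu$ along $\rho^{-1}([C])$. It is unramified over $X$ and contains the normalization of $C$, which we also denote by $C$.

\begin{proposition}\label{p.W}
After shrinking $M$ and $\sK$ around $C$, the members of $\sK$ lie in $M$ and cover it, and the following holds. There is a principal $G_0$-bundle $\sP\to M$, with bundles $\sW=\sG_{-1},\sG_0,\sG_1$ and $\sY\subset\BP\sW$ associated to $\fg_{-1},\fg_0,\fg_1$ and $Y$, and there is a homomorphism $\varrho:\sW\to TM$ such that
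\begin{itemize}
\item[(1)] $\varrho_x$ is admissible for every $x\in M$;
\item[(2)] $\rd\mu:T^\rho\to\mu^*TM$ lifts to $\psi:T^\rho\to\mu^*\sW$, which induces a local biholomorphism from $\sU$ to the set of good points of $\sY$;
\item[(3)] for each member $c$ of $\sK$, we have $c^*\sW\cong\sO(2)\oplus\sO(1)^{\oplus p}\oplus\sO^{\oplus\dim N}$, where $\sO(2)$ is the image of $\psi$ and the positive part consists of the spaces $T_v$, $0\ne v\in\sO(2)$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Proposition \ref{p.rigid} to the image under $\rd\mu$ of a local frame of $T^\rho$. The liftings form a holomorphic principal $\Aut(\hY)$-bundle near $\rho^{-1}([C])$. A lifting at one point is also a lifting, with the same $\varrho$, at the nearby points of the same fiber of $\mu$. So this bundle is flat along the fibers of $\mu$ and descends to $M$. Taking $M$ simply connected, we reduce its structure group to $G_0$. Then we replace $M$ by the union of the members of $\sK$ close to $C$. This gives (1) and (2).

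Along $c$, the map $\varrho$ identifies the bundle of the spaces $T_v$ with $T^+$. The quotient of $c^*\sW$ by this bundle is the quotient of the trivial bundle $\Sym^2T^\mu\otimes T^\rho$ by $R(\II)$. It is trivial because $\II$ is constant. The extension splits, which proves (3).
\end{proof}

The next argument goes back to \cite{HM97}.

\begin{lemma}\label{l.vanish}
For $j=-1,0,1$, the vector bundle associated to any quotient of the $G_0$-module $\Hom(\wedge^2W,\fg_j)$ has no nonzero section on $M$.
\end{lemma}

\begin{proof}
Since $G_0$ is reductive, it suffices to consider a homomorphism $\wedge^2\sW\to\sG_j$. We have $\sG_0\subset\End\sW$ and $\sG_1\cong\sW^*$. So all summands of $c^*\sG_j$ have degree at most $2$, for each member $c$ of $\sK$. The subbundle of $c^*\wedge^2\sW$ with fibers $v\wedge T_v$ is $\sO(3)^{\oplus p}$, and is therefore killed. At each $x\in M$ the directions $[v]$ obtained in this way fill an open subset of $\sY_x$. By (S4) the corresponding spaces $v\wedge T_v$ span $\wedge^2\sW_x$.
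\end{proof}

\subsection{Lifting the Lie bracket}

\begin{proposition}\label{p.bracket}
There is a skew-symmetric $\C$-bilinear bracket on the sheaf of sections of $\sW$ such that, for sections $a,b$ and a function $u$,
\begin{equation}\label{e.bracket}
[a,ub]=u[a,b]+(\varrho(a)u)\,b,\qquad\varrho[a,b]=[\varrho(a),\varrho(b)].
\end{equation}
\end{proposition}

In the usual terminology, $\sW$ is an almost Lie algebroid. We will not need the Jacobi identity.

\begin{proof}
Choose a local principal connection $\nabla$ on $\sP$ and write $\nabla_a=\nabla_{\varrho(a)}$. Then
$$\eta(a,b):=\varrho(\nabla_ab-\nabla_ba)-[\varrho(a),\varrho(b)]$$
is a local homomorphism $\wedge^2\sW\to TM$. A change of $\nabla$ adds to it a term $\varrho\circ\partial\Gamma$ with $\Gamma:\sW\to\sG_0$.

Let $c$ be a member of $\sK$. Write (\ref{e.II}) as a constant map $\II:\Sym^2F\to N'$. The values $\eta(v,t)\bmod T^+$, for $v\in\sO(2)$ and $t\in T_v/\C v$, give a local section of $\sO(-3)\otimes\Hom(F,N')$. Since $\partial\Gamma\in\Xi$, its class in
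$$\sO(-3)\otimes\big(\Hom(F,N')/\{\II(n,\cdot),\ n\in F\}\big)$$
does not depend on $\nabla$. This class is therefore defined on all of $\BP^1$, and it vanishes.

So Lemma \ref{l.lift} applies at each point, and $\eta=\varrho\circ\sigma$ for a unique section $\sigma$ of the bundle associated to $\Xi$. It is holomorphic because $\sigma\mapsto\varrho\circ\sigma$ is injective on every fiber. Put
$$[a,b]:=\nabla_ab-\nabla_ba-\sigma(a,b).$$
This satisfies (\ref{e.bracket}). A change of $\nabla$ adds $\partial\Gamma$ to both $\nabla_ab-\nabla_ba$ and $\sigma$, so the bracket is globally defined.
\end{proof}

\subsection{Prolongation}

\begin{definition}
A {\em gauge} on an open subset of $M$ is a fiberwise linear map
$$\omega=\omega_{-1}+\omega_0+\omega_1:\sW\to\fg$$
such that $\omega_{-1}$ is the trivialization given by a section of $\sP$. Its {\em curvature} is
$$\kappa(a,b)=\varrho(a)\big(\omega(b)\big)-\varrho(b)\big(\omega(a)\big)-\omega([a,b])+[\omega(a),\omega(b)],$$
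with components $\kappa_j$ in $\fg_j$. For a $P$-valued function $h$, define the gauge
$$\omega^h:=\Ad(h^{-1})\,\omega+(h^{-1}\rd h)\circ\varrho.$$
\end{definition}

By the first identity in (\ref{e.bracket}), $\kappa$ is a tensor. By the second identity and the Maurer--Cartan equation, the curvature of $\omega^h$ is $\Ad(h^{-1})\kappa$. If we add to $\omega$ a term $\Gamma:\sW\to\fg_j$ with $j=0$ or $1$, then $\kappa_{j-1}$ changes by $\partial\Gamma$ and the lower components do not change.

\begin{proposition}\label{p.Cartan}
$M$ is covered by gauges with zero curvature. On an overlap, any two of them satisfy $\omega'=\omega^h$ for a unique $P$-valued function $h$.
\end{proposition}

\begin{proof}
Any two gauges have the same component $\omega_{-1}$ after a unique $G_0$-valued change. So $\kappa_{-1}$ modulo the image of $\partial$ defines a global section of an associated bundle. It vanishes by Lemma \ref{l.vanish}. Hence gauges with $\kappa_{-1}=0$ exist locally.

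If two such gauges have the same $\omega_{-1}$, their components $\omega_0$ differ by a section of $\Ker\partial=\fg_1$. After a unique $\exp\fg_1$-valued change, they differ only in $\omega_1$. This change does not affect $\kappa_0$, because $\kappa_{-1}=0$. So $\kappa_0$ modulo the image of $\partial$ is globally defined and vanishes by Lemma \ref{l.vanish}. Hence gauges with $\kappa_{-1}=\kappa_0=0$ exist locally.

As $\partial$ is injective on $\Hom(W,\fg_1)$, any two of these last gauges differ by a unique $P$-valued change. Their components $\kappa_1$ define a global homomorphism $\wedge^2\sW\to\sG_1$, which is zero by Lemma \ref{l.vanish}.
\end{proof}

\section{Proof of Theorems \ref{t.germ} and \ref{t.global}}\label{s.proof}

We first show how to compare two maps from $S$ which induce the same VMRT's.

\begin{lemma}\label{l.compare}
Let $f$ and $f'$ be submersions to $X$, defined near $s\in S$ and $s'\in S$, with $f(s)=f'(s')$. Let $\rd_sf$ be good at $v$ and $\rd_{s'}f'$ be good at $v'$. Assume that $\rd f$ and $\rd f'$ send the germs at $[v]$ and $[v']$ of the bundle of VMRT's of $S$ onto the same germ of a submanifold of $\BP TX$, smooth of relative dimension $p$ over $X$. Then there is $h\in\Aut(S)$ with $h(s)=s'$, $\rd h[v]=[v']$ and $f'\circ h=f$ near $s$.
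\end{lemma}

\begin{proof}
Let $B$ be the germ at $(s,s')$ of the fiber product of $f$ and $f'$. Over $B$, the two differentials give two families of liftings of the same germs. Proposition \ref{p.rigid} (2) yields a holomorphic isomorphism $\theta:{\rm pr}_1^*TS\to{\rm pr}_2^*TS$ which preserves the VMRT's, sends $[v]$ to $[v']$, and satisfies $\rd f'\circ\theta=\rd f$. Its graph is a subbundle $\sD\subset TB$.

By (S2), $TS$ has torsion-free connections near $s$ and $s'$ which preserve the VMRT's. Their pull-backs give connections $\nabla$ and $\nabla'$ on $\sD$, whose difference $\Gamma$ has values in $\fg_0$. For sections $a,b$ of $\sD$, the two components of the vector field $[a,b]$ correspond to $\nabla_ab-\nabla_ba$ and $\nabla'_ab-\nabla'_ba$. Since $[a,b]$ is tangent to $B$, we get $\rd f\circ\partial\Gamma=0$. Lemma \ref{l.lift} gives $\partial\Gamma=0$, which means that $\sD$ is integrable.

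The leaf through $(s,s')$ is the graph of a local biholomorphism $h$ with $\rd h=\theta$ and $f'\circ h=f$. It extends to $S$ by (S5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.germ}]
The functions $h$ in Proposition \ref{p.Cartan} form a cocycle. Let $E\to M$ be the principal $G$-bundle which it defines. In the trivialization attached to a flat gauge $\omega$, put
$$\widetilde a_{(x,g)}:=\big(\varrho(a),\,-\omega(a)\cdot g\big)\in T_{(x,g)}E\quad(a\in\sW_x),\qquad\Phi(x,g):=g^{-1}P\in S.$$
Neither definition depends on the gauge. The equation $\kappa=0$ says that $[\widetilde a,\widetilde b]=\widetilde{[a,b]}$. Moreover $\rd\Phi(\widetilde a)=(g^{-1})_*\,\omega_{-1}(a)$. So $a\mapsto\rd\Phi(\widetilde a)$ is an isomorphism from $\sW_x$ to a tangent space of $S$, and it sends $\sY_x$ to the VMRT. Consequently the vectors $\widetilde a$ define a $G$-invariant foliation on $E$, and $\Phi$ is a local biholomorphism on each leaf.

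Let $c$ be a member of $\sK$. The map $\psi:T\BP^1\to c^*\sW$ defines a principal connection on $c^*E$. Since $\BP^1$ is simply connected, $c$ has a horizontal lift through each point of $E$ over it. This lift lies in a leaf. Its composition with $\Phi$ pulls $TS$ back to $c^*\sW$, which has degree $p+2$. So the composition is an isomorphism onto a line.

Take a lift of $C$, lying in a leaf $L$, and let $\ell$ be the corresponding line. Near this lift $\Phi|_L$ is a biholomorphism onto a neighborhood $O$ of $\ell$. Let $f$ be its inverse followed by $E\to M\to X$. Then $\rd_sf$ is identified with $\varrho$, so $f$ is a submersion and (2) holds. By Proposition \ref{p.W} (2), a tangent direction of a line $\ell'$ close to $\ell$ corresponds to the direction $\psi$ of a member $C'$ close to $C$. The lift of $C'$ through the corresponding point of $L$ maps to a line with that direction, which must be $\ell'$. This proves (1).

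The foliation is $G$-invariant. So a fundamental vector field of $E$ which is tangent to $L$ at one point is tangent to $L$ everywhere. As $\Phi$ is equivariant, it follows that $\fh\to\Ker\rd_sf$ is surjective. Suppose that $0\neq\xi\in\fh$ vanishes at $s$. In the chart $W$ centered at $s$, the lowest-order term $\xi'$ of $\xi$ is either $w\mapsto[A,w]$ with $0\ne A\in\fg_0$, or $w\mapsto[[A,w],w]$ with $0\ne A\in\fg_1$. We have $\rd_sf\circ\xi'=0$, and $\xi'(v)\in T_v$ for $v\in\hY$. So $\xi'$ vanishes at the good points, hence on $\hY$. In the first case this is impossible because $\hY$ spans $W$. It is also impossible in the second case: $v$ is a long root vector, so $[[A,v],v]$ is a nonzero multiple of $\langle A,v\rangle v$, where $\langle\,,\rangle$ is the Killing form. This proves (3).

For any map satisfying (1) and (2), the differential is good in the direction of the line, since $\II$ is of type $Y$ along $C$. Uniqueness therefore follows from Lemma \ref{l.compare}.

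For the converse, let $\ell$ be a line through $s$ in a good direction. Let $T^+\subset TS|_\ell$ be the positive part. The map $\fh\otimes\sO_\ell\to(TS|_\ell)/T^+$ is a map of trivial bundles and is injective at $s$, so it is injective everywhere. Hence $\fh$ defines a foliation near $\ell$, nowhere tangent to $\ell$. Let $X$ be its leaf space along $\ell$. Then $TX|_\ell$ is an extension of a trivial bundle by $T^+$, so $\ell\subset X$ is unbendable with the same $p$. The nearby lines map to deformations of $\ell$. By dimension, the VMRT's of $X$ are open pieces of the projections of $Y$ from the spaces $\fh(s')$. These projections are admissible for general $s'$.
\end{proof}

We will use the classical theorem of Hurwitz and Weierstrass: a holomorphic function on a polydisc which is rational in each variable separately is rational (\cite[Chapter IX]{BM}).

\begin{lemma}\label{l.rational}
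Let $O\subset S$ be a connected neighborhood of a line $\ell$. A holomorphic map from $O$ to a quasi-projective variety extends to a rational map on $S$. A holomorphic section over $O$ of an algebraic vector bundle on $S$ extends to a section over $S$.
\end{lemma}

\begin{proof}
Center the chart $W\subset S$ at a point of $\ell$. Choose a basis $v_i$ of $W$ consisting of vectors of $\hY$ close to the direction of $\ell$. For $w$ near $0$, the closures of the lines $w+\C v_i$ lie in $O$, and the map is algebraic on each of them. So its affine coordinates are separately rational near $0$, hence rational. In the same way a section is rational. Its polar divisor misses $\ell$, and so is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.global}]
By Lemma \ref{l.rational}, $f$ extends to a dominant rational map, which is regular on $O$. The group
$$H:=\{h\in\Aut(S),\ f\circ h=f\}$$
is algebraic, with Lie algebra $\fh$.

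Let $\sC\subset\BP TX$ be the closure of the union of the VMRT's. Let $X'\subset X$ be a dense Zariski open subset over which every fiber of $\sC$ is irreducible of dimension $p$ and contains points where $\sC\to X$ is smooth. The map $\rd f$ sends the VMRT's of $S$ into $\sC$ near $\ell$, hence wherever it is defined. Let $S'$ be the dense Zariski open set of points $s$ such that $f$ is regular at $s$, $f(s)\in X'$, and $\rd_sf$ is admissible.

Let $s,s'\in S'$ have the same image $x$. A general point of $\sC_x$ is the image of a good point of $\rd_sf$ and of a good point of $\rd_{s'}f$. By Lemma \ref{l.compare}, $s'=h(s)$ for some $h\in H$. So an $H$-invariant rational function is constant on the general fiber of $f|_{S'}$. This proves $\C(X)=\C(S)^H$.

Now let $X$ be Fano of Picard number $1$. Let $S^\circ\subset S$ be the largest open set on which $f$ is regular and
$$0\to\fh\otimes\sO\to TS\to f^*TX\to0$$
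is an exact sequence of vector bundles. It is Zariski open and $H$-invariant, and the sequence is $H$-equivariant. Since $\ell\subset S^\circ$ and $C\subset f(S^\circ)$, the complements of $S^\circ$ and $f(S^\circ)$ have codimension at least $2$. An $H$-invariant section of $f^*K_X^{-k}$ on $S^\circ$ descends to a rational section of $K_X^{-k}$. This is regular on $f(S^\circ)$ because $f$ is smooth on $S^\circ$. Hence
$$H^0(X,K_X^{-k})=H^0(S^\circ,f^*K_X^{-k})^H=\big(H^0(S,K_S^{-k})\otimes(\det\fh)^{-k}\big)^H,$$
which gives the last assertion.
\end{proof}

Groups $H$ of positive dimension do occur for minimal rational curves on Fano manifolds of Picard number $1$.

\begin{example}
Let $m\ge3$ be odd, let $\dim B\ge2m$, and let $H={\rm PGL}_2$ act on $S=\Gr(m,\C^2\otimes B)$. By the Hilbert--Mumford criterion, stability and semistability of $\Lambda\in S$ both mean that $\dim\Lambda\cap(e\otimes B)<m/2$ for all $e\in\C^2$. A nontrivial element of finite order fixing $\Lambda$ would split $\Lambda$ into two such intersections. So $H$ acts freely on the stable locus, and the quotient $X$, a Kronecker moduli space, is a projective manifold.

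A general $\Lambda$ has a basis $e_1\otimes x_i+e_2\otimes y_i$ with all the $x_i,y_i$ linearly independent. Then $\Lambda\cap(e\otimes B)=0$ for all $e$, so every line through $\Lambda$ lies in the stable locus. It follows that the unstable locus has codimension at least $2$ and that $X$ is Fano of Picard number $1$. Small deformations of the image of a line lift to $S$, because the trivial $H$-bundle on $\BP^1$ is rigid. So the images of lines give a family of minimal rational curves. Every nonzero element of $\fh$ has rank $m\ge3$ in $T_\Lambda S$. Thus the VMRT of $X$ is a biregular projection of a Segre variety from a plane.
\end{example}

\section{Proof of Theorems \ref{t.sp} and \ref{t.sharp}}\label{s.examples}

In this section $S$ is the Grassmannian of Lagrangian subspaces $\Lambda$ of a symplectic vector space $V$ of dimension $2p+2$. Let $\sA$ be the bundle with fibers $A=V/\Lambda$. Then $H^0(S,\sA)=V$, $TS=\Sym^2\sA$, and $\hY=\{a^2,\ 0\neq a\in A\}$. For independent $a,b\in A$ we have
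$$\Theta_{a^2,ab}=aA+bA=\Ker\big(\Sym^2A\to\Sym^2(A/\langle a,b\rangle)\big).$$

\subsection{Presymplectic Grassmannians as quotients}

Let $\dim U=m\ge2$ and $\dim Q=n\ge1$. The variety $Z$ is the projectivization of
$$\{u\otimes w+\lambda u^2,\ u\in U,\ w\in Q,\ \lambda\in\C\}\subset(U\otimes Q)\oplus\Sym^2U$$
(\cite[Section 6]{HL21}). Put $A=U\oplus Q$. Then $Z=Y_\varrho$ for the quotient map $\varrho:\Sym^2A\to\Sym^2A/\Sym^2Q$. Since $m\ge2$, a general plane $\langle a,b\rangle$ meets $Q$ in $0$. So $\Sym^2Q\cap(aA+bA)=0$, and $\varrho$ is admissible.

\begin{proof}[Proof of Theorem \ref{t.sp}]
Let $f:O\to X$ be given by Theorem \ref{t.germ}, with $p+1=m+n$ and $O$ simply connected. By Proposition \ref{p.rigid} (2), at a dense set of points $\Ker\rd_sf$ is the symmetric square of an $n$-dimensional subspace of $\sA_s$. This is a closed condition. So there is a subbundle $\sQ\subset\sA|_O$ of rank $n$ with
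$$\fh\otimes\sO_O\cong\Ker\rd f=\Sym^2\sQ.$$

On each line in $O$ the bundle $\Sym^2\sQ$ is trivial, and hence so is $\sQ$. Therefore the Veronese variety $\BP\sQ_s\subset\BP\fh$ is constant along these lines. Their directions span the tangent spaces near $\ell$, so it is constant on $O$. Thus $\sQ$ is a trivial bundle twisted by a line bundle with trivial square. As $O$ is simply connected, $\sQ$ is trivial. By Lemma \ref{l.rational}, there is an $n$-dimensional subspace $V_0\subset V$ which maps isomorphically onto $\sQ_\Lambda$ for all $\Lambda\in O$.

The space $V_0^\perp$ has dimension $2m+n$ and carries a skew form with null space $V_0\cap V_0^\perp$. Let ${\mathbb G}$ be its presymplectic Grassmannian of $m$-planes. It is irreducible of dimension $mn+m(m+1)/2$, and is nonsingular at the planes meeting the null space in $0$ (\cite[Section 3]{HL21}). On the Zariski open set $\{\Lambda\cap V_0=0\}\supset O$, define
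$$\pi(\Lambda):=\Lambda\cap V_0^\perp\in{\mathbb G}.$$
Regard $T_\Lambda S$ as the space of symmetric maps $\Lambda\to V/\Lambda$. Then $\rd\pi$ is the restriction to $\Lambda\cap V_0^\perp$, so its kernel is the symmetric square of the image of $V_0$. By dimension, $\pi$ is a submersion. On $O$ we have $\Ker\rd\pi=\Ker\rd f$.

The map $\pi$ pulls the Pl\"ucker line bundle back to $\det(\sA/V_0)\cong\det\sA$. So it sends $\ell$ isomorphically onto a line. The direction $a^2$ of $\ell$ has $a\notin\sQ$, so the direction of $\pi(\ell)$ lies in the open orbit $Z\setminus\BP(U\otimes Q)$, and $\pi(\ell)$ is a general line. The leaf space of $\Ker\rd f$ along $\ell$ is therefore a neighborhood of $\pi(\ell)$ in ${\mathbb G}$, and it is unramified over $X$. This proves the first assertion.

In the algebraic case apply Theorem \ref{t.global}. The fiber of $\pi$ over a plane $\Pi$ is open in the Lagrangian Grassmannian of $\Pi^\perp/\Pi$, so it is irreducible. Hence $\C(X)\subset\C({\mathbb G})$. The group $H$ preserves $\fh=\Sym^2V_0$, hence $V_0$, and so acts on ${\mathbb G}$. Its identity component acts trivially, since $\rd\pi(\fh)=0$. Thus $\C(X)=\C(S)^H=\C({\mathbb G})^H$ is the field of invariants of a finite group.
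\end{proof}

\subsection{A projection which is not admissible}

\begin{proof}[Proof of Theorem \ref{t.sharp}]
On $B=\{(r,y,z)\in\C^3,\ r\ne0\}$, consider the affine connection with geodesic equations
$$\ddot r=\ddot y=0,\qquad r\ddot z=\dot r\dot z-\dot y^2.$$
Let $X$ be the leaf space of the geodesic foliation of $\BP TB$ along one fiber of $\BP TB\to B$. It has dimension $4$. For $o\in B$ near the base point, the geodesics through $o$ form a plane $\Pi_o=\BP T_oB\subset X$ with normal bundle $T\BP^2(-1)$. So the lines in these planes are unbendable with $p=2$. They depend on $5$ parameters, which is the dimension of their deformation space. We take them as $\sK$.

The geodesics with $\dot r\ne0$ are
$$y=a+br,\qquad z=e+b^2r+gr^2,$$
and $(a,b,e,g)$ are local coordinates on the corresponding part of $X$. Put $\vartheta=\rd e-2b\,\rd a$. For $o=(r,y,z)$, the tangent spaces of $\Pi_o$ are given by
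$$\rd a+r\,\rd b=0,\qquad\vartheta+r^2\,\rd g=0.$$
So at every point of this part of $X$, the VMRT is an open piece of the cubic surface
$$\Sigma=\{\vartheta\,\rd b^2+\rd g\,\rd a^2=0\}\subset\BP^3.$$
This surface is the birational image of $\BP^2$ under the quadratic map
\begin{equation}\label{e.cubic}
[\rd b:\rd a:\rd g:\vartheta]=[u_0u_2:-u_1u_2:u_0^2:-u_1^2].
\end{equation}
Its normalization is the cubic scroll $\widetilde\Sigma$, the blowup of $\BP^2$ at $[0:0:1]$. The preimage of the line $\Delta=\{\rd g=\vartheta=0\}\subset\Sigma$ is the exceptional curve.

We claim that every dominant quadratic map $\BP^2\dashrightarrow\Sigma$ is (\ref{e.cubic}) up to a linear change of coordinates. Lift it to $\widetilde\Sigma$. The images of general lines are irreducible curves of degree at most $2$ joining two general points. So they are the pull-backs of lines under $\widetilde\Sigma\to\BP^2$, and have degree exactly $2$. The composite $\BP^2\dashrightarrow\widetilde\Sigma\to\BP^2$ thus sends general lines isomorphically to lines, and is linear. This proves the claim. In particular, such a map takes no value in $\Delta$ at a point where its quadrics do not all vanish.

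A general line $C\subset\Pi_o$ has an equation $z'=\lambda_0+\lambda_1y'$ in the affine coordinates $(y',z')=(b,b^2+2gr)$ of $\BP T_oB$. Along $C$ we therefore have
$$2rg=\lambda_0+\lambda_1b-b^2.$$
At the point $x\in C$ where $b=\lambda_1/2$, both $\rd g$ and $\vartheta=-r^2\rd g$ vanish on $T_xC$. So $[T_xC]\in\Delta$. Suppose that $f$ satisfied (1) and (2) of Theorem \ref{t.germ}, and let $s\in\ell$ lie over $x$. Then $\rd_sf$ would induce a dominant quadratic map $\BP^2\dashrightarrow\Sigma$, defined at $[T_s\ell]$ and sending it into $\Delta$. This is a contradiction.
\end{proof}

\end{document}
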